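\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{Reality of spectra of spin systems related to the Birman-Wenzl-Murakami algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\cU_q(o(3))$-invariant open XXZ chain of spin 1 and the Izergin-Korepin chain for $|q|=1$, where the Hamiltonians are not Hermitian. The highest weight vectors of the XXZ chain with $N$ sites are embedded into a real symmetric chain with $N-1$ sites. It follows that the XXZ spectrum is real for all $N$ and all $|q|=1$. If $q$ is not a root of unity, the Hamiltonian is diagonalizable and the eigenspaces of the transfer matrix are exactly the irreducible multiplets. At roots of unity the Jordan cells have size at most two. The proof extends to higher spins. The Izergin-Korepin chain, which has the same symmetry algebra and the same centralizer, has complex energies for $1<q+q^{-1}<2$ and all large $N$.
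\end{abstract}

\section{Introduction}

The quantum inverse scattering method (QISM) for open chains \cite{Skl} produces integrable Hamiltonians which commute with a quantum algebra \cite{PS,MNR,KS}. Two such systems with the local space $\mathbb{C}^3$ are the XXZ chain of spin 1 \cite{ZF} and the Izergin-Korepin chain \cite{IK}. Kulish, Manojlovi\'c and Nagy \cite{KMN} observed that both Hamiltonians belong to the same representation of the Birman-Wenzl-Murakami (BMW) algebra $W_N(q,q^{-2})$. For generic $q$ the space of states is
\begin{equation}\label{dec}
\cH=(\mathbb{C}^3)^{\otimes N}=\bigoplus_{s=0}^N V_s\otimes U_s ,
\end{equation}
where $V_s$ and $U_s$ are irreducible modules of $\cU_q(o(3))$ and of the BMW algebra. From this they obtained the multiplet structure of the spectra.

For $q>0$ the Hamiltonians are real symmetric matrices. In the critical regime $|q|=1$ they are not Hermitian. The decomposition \eqref{dec} then does not tell whether the energies are real, or whether $U_s$ has a basis of eigenvectors. At roots of unity the decomposition itself breaks down.

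These questions have been studied mostly for spin $1/2$, starting with \cite{ABBBQ}. Korff and Weston \cite{KW} obtained a positive metric when $|\arg q|$ is of order $1/N$ or smaller, and on certain irreducible modules at roots of unity. Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS} proved reality for all $|q|=1$ by mapping the link states of the Temperley-Lieb algebra into a Hermitian chain with one site less. For higher spins, including the two chains above, Bytsko \cite{Byt} constructed a metric for $q$ close to 1. The range of such a result necessarily shrinks as $N$ grows (see Section 5). We know of no result for spin 1 which is uniform in $N$.

Here we prove the following statements, with $x=q+q^{-1}$ and the Hamiltonians normalized as in Section 2.
\begin{itemize}
\item[(I)] The spectrum of the XXZ chain of spin 1 is real for every $N$ if and only if $x\in[-2,\infty)$. In particular it is real on the whole circle $|q|=1$.
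\item[(II)] If $|q|=1$ and $q$ is not a root of unity, its Hamiltonian is diagonalizable, and every eigenspace of the transfer matrix is a single multiplet $V_s$.
\item[(III)] If $q$ is a root of unity, its Hamiltonian is diagonalizable on the highest weight vectors, and its Jordan cells on $\cH$ have size at most two.
\item[(IV)] If $1<x<2$, the Izergin-Korepin Hamiltonian has non-real eigenvalues for all sufficiently large $N$.
\end{itemize}
Thus the reality in (I) is not a consequence of the centralizer property. Reality and the statements (II), (III) are proved for any spin $S$ under condition \eqref{adm} below, which covers $e^{2i\gamma}=q$ with $0<\gamma<\pi/2S$.

The idea of passing to a chain with $N-1$ sites is taken from \cite{MRRS}. Coincidences of spectra for different boundary conditions were also found in \cite{GNPR}. Our map does not use link states. Both chains are realized in symmetric polynomials, on which their transfer matrices act by the same formula, and one space of polynomials turns out to contain the other.

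In Section 2 we fix the Hamiltonians and recall their symmetry. The polynomial realization is described in Section 3 and the embedding in Section 4. The structure of the XXZ spectrum is derived in Section 5. Section 6 treats the two-magnon states of both chains and produces the complex energies. Open questions are collected in the last Section.

\section{Hamiltonians and symmetry algebra}

Let $P_5,P_3,P_1$ be the projectors onto the irreducible components of $\mathbb{C}^3\otimes\mathbb{C}^3$. Up to a scalar factor and an additive constant, the Hamiltonian densities of \cite{KMN} are
\begin{equation}\label{dens}
h_{XXZ}=xP_3+2(x+1)P_1,\qquad h_{IK}=x(x-1)P_3+(x-2)(x+1)P_1 ,
\end{equation}
and $H=\sum_{i=1}^{N-1}h_{i,i+1}$ with $N\geq2$. In the basis $|0\rangle,|1\rangle,|2\rangle$ of $\mathbb{C}^3$ the matrix $xP_3$ acts on the pairs $(|01\rangle,|10\rangle)$ and $(|12\rangle,|21\rangle)$ as $\left(\begin{smallmatrix}q&-1\\-1&1/q\end{smallmatrix}\right)$. On $(|02\rangle,|11\rangle,|20\rangle)$ one has $xP_3=pp^t$ and $(x+1)P_1=ee^t$, where
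\[
p=(1,\;q^{1/2}-q^{-1/2},\;-1)^t,\qquad e=(q^{1/2},\;-1,\;q^{-1/2})^t .
\]
All other entries vanish. Hence the densities are defined for all $q\neq0$, and $h_{XXZ}$ is real symmetric for $q>0$ and for $q=-1$.

The XXZ chain will be treated for an arbitrary spin $S$. Put $q=e^{2i\gamma}$ with real $\gamma$, $\sin\gamma\neq0$, and $[k]=\sin k\gamma/\sin\gamma$. On the space $V$ with the basis $|0\rangle,\dots,|2S\rangle$ let
\[
S^z|k\rangle=(S-k)|k\rangle,\qquad S^+|k\rangle=s_k|k-1\rangle,\qquad S^-=(S^+)^t,
\]
where $s_k=s_{2S+1-k}$ is a square root of $[k][2S+1-k]$. In Sections 3--5 we assume that
\begin{equation}\label{adm}
s_1^2,\dots,s_{2S}^2\quad\text{are non-zero and have the same sign.}
\end{equation}
Conditions of this kind are familiar from the periodic chain \cite{KR}. For $S=1$ we have $s_1^2=s_2^2=2\cos\gamma$, so \eqref{adm} holds on the whole circle $|q|=1$ apart from $q=\pm1$.

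The symmetry algebra acts on $\cH=V^{\otimes N}$ by the total spin $S^z$, the operator
\begin{equation}\label{E}
E=\sum_{j=1}^N e^{-i\gamma(S^z_1+\dots+S^z_{j-1})}\,S^+_j\,e^{i\gamma(S^z_{j+1}+\dots+S^z_N)},
\end{equation}
and the operator $F$ obtained by replacing $S^+$ with $S^-$. If $\Pi_j$ is the projector onto spin $j$ in $V\otimes V$, the integrable density is \cite{KR,Byt}
\begin{equation}\label{hS}
h=2\sin(2S\gamma)\sum_{j=0}^{2S-1}\Big(\sum_{k=j+1}^{2S}\cot k\gamma\Big)\Pi_j .
\end{equation}
For $S=1$ this is $h_{XXZ}$. Being the derivative of the fused R-matrix, $h$ is continuous in $\gamma$ under condition \eqref{adm}, even where the individual projectors are singular.

Denote by $\cH_m$ the subspace with $S^z=NS-m$, and by $Z_m\subset\cH_m$ the space of highest weight vectors. For irrational $\gamma/\pi$ the module $\cH$ is completely reducible, and for $S=1$ one has $Z_{N-s}\simeq U_s$. For rational $\gamma/\pi$ the symmetry algebra is taken to include the divided powers $E^k/[k]!$ and $F^k/[k]!$. They are continuous in $\gamma$ and commute with $H$, and $Z_m$ is the common kernel of all $E^k/[k]!$, $k\geq1$. By \eqref{adm}, $V$ is an irreducible Weyl module, so $\cH$ is a tilting module. We use two known consequences \cite{And,CP}:
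\begin{itemize}
\item[(T1)] $\dim Z_m$ does not depend on $\gamma$;
\item[(T2)] each indecomposable summand of $\cH$ is a Weyl module or an extension of one Weyl module by another.
\end{itemize}

\section{Double-row monodromy and symmetric polynomials}

Following \cite{Skl}, consider a chain of $n$ sites with inhomogeneities $\theta_1,\dots,\theta_n$ and
\[
L(u)=\begin{pmatrix}\sin(u+\gamma S^z)&\sin\gamma\,S^-\\ \sin\gamma\,S^+&\sin(u-\gamma S^z)\end{pmatrix}.
\]
The diagonal reflection matrices are
\[
K_-(u)=\mathrm{diag}\big(\kappa_-(u),\kappa_-(\gamma-u)\big),\qquad
K_+(u)=\mathrm{diag}\big(\kappa_+(u+\gamma),\kappa_+(-u)\big),
\]
where $\kappa_\pm$ are linear combinations of $e^{iu}$ and $e^{-iu}$. The monodromy matrix is
\begin{equation}\label{mon}
\begin{pmatrix}A&B\\C&D\end{pmatrix}=L_n(u-\theta_n)\cdots L_1(u-\theta_1)\,K_-(u)\,L_1(u+\theta_1)\cdots L_n(u+\theta_n),
\end{equation}
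and the transfer matrices $t(u)=\kappa_+(u+\gamma)A(u)+\kappa_+(-u)D(u)$ commute.

We need the standard relations of the reflection algebra \cite{Skl}. The operators $c(u)=C(u)/\sin(2u-\gamma)$ are even entire functions of $u$ and commute with each other. Further,
\begin{align}
\sin2u\;D(u)&=\sin\gamma\;A(u)+\sin(2u-\gamma)A(-u),\label{D}\\
c(v)A(u)&=\frac{\sin(u-v-\gamma)\sin(u+v-\gamma)}{\sin(u-v)\sin(u+v)}A(u)c(v)\notag\\
&\quad+\frac{\sin\gamma\,\sin(2u-\gamma)}{\sin2v}\left(\frac{A(v)}{\sin(u-v)}-\frac{A(-v)}{\sin(u+v)}\right)c(u).\label{cA}
\end{align}
Counting powers of $e^{iu}$ in \eqref{mon} shows that $c(u)$ is a polynomial in $y=\cos2u$ of degree at most $n-1$. The vector $\Omega=|0\dots0\rangle$ satisfies $C\Omega=0$ and $\Omega^tB=0$. It is a left and right eigenvector of $A(u)$ with the eigenvalue
\[
\Delta(u)=\kappa_-(u)\prod_{j=1}^n\sin(u-\theta_j+S\gamma)\sin(u+\theta_j+S\gamma).
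\]

To a vector $\psi$ with $S^z=nS-m$ we assign the function
\begin{equation}\label{f}
f_\psi(v_1,\dots,v_m)=\Omega^t\,c(v_1)\cdots c(v_m)\,\psi .
\end{equation}
It is a symmetric polynomial in $y_k=\cos2v_k$ of degree at most $n-1$ in each variable. Three properties of this map will be used.

\medskip
\noindent\textbf{(a)} \emph{The action of $t(u)$ on $f_\psi$ depends only on the product $a(u)=\kappa_+(u)\Delta(u)$.}

Put $\rho(u)=\sin(2u+\gamma)\sin(2u-\gamma)$. By \eqref{D},
\[
\sin2u\;t(u)=\sin(2u+\gamma)\kappa_+(u)A(u)+\sin(2u-\gamma)\kappa_+(-u)A(-u).
\]
Move $c(v)$ through $t(u)$ by \eqref{cA} and use the identity
\[
\kappa_+(u)\sin(u+v)+\kappa_+(-u)\sin(u-v)=\kappa_+(v)\sin2u .
\]
The terms containing $c(u)$ add up to
\[
\frac{\rho(u)\sin\gamma}{\sin2v\,\sin(u-v)\sin(u+v)}\big(\kappa_+(v)A(v)-\kappa_+(-v)A(-v)\big)c(u).
\]
So $\kappa_+$ enters only through $\kappa_+A$. To write the result of the usual algebraic Bethe ansatz computation, introduce the operator
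\begin{equation}\label{DD}
(\cD Q)(u)=\frac{\sin(2u+\gamma)\,a(u)\,Q(u-\gamma)+\sin(2u-\gamma)\,a(-u)\,Q(u+\gamma)}{\sin2u}
\end{equation}
on polynomials $Q$ in $\cos2u$. For $m+1$ points $v_0,\dots,v_m$ let $Q_k(u)=\prod_{j\neq k}(\cos2u-\cos2v_j)$, and let $\bar v_k$ be the set of these points with $v_k$ omitted. Then
\begin{equation}\label{act}
f_{t(v_0)\psi}(\bar v_0)=\rho(v_0)\sum_{k=0}^m\frac{(\cD Q_0)(v_k)}{\rho(v_k)\,Q_k(v_k)}\,f_\psi(\bar v_k).
\end{equation}
The term $k=0$ is the wanted one and the others are the unwanted ones.

\medskip
\noindent\textbf{(b)} \emph{If all $\theta_j=0$ and $\kappa_-(k\gamma)\neq0$ for $k=S,S-1,\dots,1-S$, then the map $\psi\mapsto f_\psi$ is injective.}

By induction on $m$ it is enough to show that $c(u)\psi\equiv0$ with $m\geq1$ implies $\psi=0$. We use induction on $n$, as in the irreducibility arguments of \cite{Tar}. The case $n=0$ is empty. Separating the last site gives
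\begin{equation}\label{rec}
C^{(n)}=L_{21}A\hat L_{11}+L_{21}B\hat L_{21}+L_{22}C\hat L_{11}+L_{22}D\hat L_{21},
\end{equation}
where $L=L_n(u-\theta_n)$, $\hat L=L_n(u+\theta_n)$, and $A,B,C,D$ refer to the first $n-1$ sites.

Suppose $\psi=\sum_{k\leq r}\psi_k\otimes|k\rangle$ with $\psi_r\neq0$. The component $|r\rangle$ of $C^{(n)}\psi=0$ gives $C(u)\psi_r\equiv0$. Hence $\psi_r$ is proportional to $\Omega$ and $r=m\geq1$. Put $\alpha=(S-r+1)\gamma$. We evaluate the component $|r-1\rangle$ using \eqref{D} and
\[
\sin(u+\alpha-\gamma)\sin2u+\sin\gamma\,\sin(u-\alpha)=\sin(2u-\gamma)\sin(u+\alpha).
\]
After division by $\sin(2u-\gamma)$ it reads
\begin{multline*}
\sin(u-\alpha)\sin(u+\alpha)\,c(u)\psi_{r-1}\\
+s_r\sin\gamma\;\frac{\sin(u+\alpha)\Delta(u)+\sin(u-\alpha)\Delta(-u)}{\sin2u}\,\psi_r=0 .
\end{multline*}
The fraction is an entire function of $u$ and $\alpha$, and at $u=\alpha$ it equals $\Delta(\alpha)$. So $\Delta(\alpha)=0$. But $\Delta(\alpha)=\kappa_-(\alpha)\sin^{2n-2}\big((2S-r+1)\gamma\big)$ is non-zero by \eqref{adm}, a contradiction.

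\medskip
\noindent\textbf{(c)} \emph{For generic $\theta_j$ the function $f_\psi$ vanishes whenever its arguments include a string}
\begin{equation}\label{wheel}
\theta_j+S\gamma,\quad\theta_j+(S-1)\gamma,\quad\dots,\quad\theta_j-S\gamma .
\end{equation}

Let $j=n$, and apply \eqref{rec} to the covector $\Omega^t\otimes\langle k|$ at $u=\theta_n+(S-k)\gamma$. At this point $\langle k|L_{22}=0$. Since also $\Omega^tB=0$, only the first term survives, and the result is a multiple of $\Omega^t\otimes\langle k+1|$. After the steps $k=0,\dots,2S$ we obtain zero. The other values of $j$ reduce to this one. Indeed, neighbouring inhomogeneities are interchanged by conjugation with the fused R-matrix, which is invertible for generic $\theta_j$ and has $\Omega^t$ as an eigenvector.

\section{Real symmetric chain with $N-1$ sites}

We now compare two chains:
\begin{align}
&n=N,&&\kappa_-(u)=e^{-iu},\quad\kappa_+(u)=e^{iu};\label{ch1}\\
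&n=N-1,&&\kappa_-(u)=\kappa_+(u)=\sin(u+S\gamma).\label{ch2}
\end{align}
The first is the invariant chain. For $\theta_j=0$ its transfer matrix $t(u)$ commutes with the symmetry algebra and with $H$ \cite{KS,MNR}. The objects of the second chain will be marked with a prime. Both chains satisfy the hypothesis of (b). For $\theta_j=0$ they have the same function
\begin{equation}\label{a}
a(u)=\sin^{2N}(u+S\gamma),
\end{equation}
because the two boundary factors in \eqref{ch2} replace the missing site.

For $\theta_j=0$ and real $u$ the matrix $t'(u)$ is real and symmetric. Indeed, $L(u)$ is a symmetric matrix on $\mathbb{C}^2\otimes V$. Hence so is the product \eqref{mon}, and therefore $A'$ and $D'$ are symmetric. The matrices $K_\pm$ and the diagonal blocks of $L$ are real. Each term of $A'$ and $D'$ contains equally many factors $S^+$ and $S^-$, and by \eqref{adm} the numbers $s_k$ are either all real or all imaginary.

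The embedding on which the rest of the argument is based is the following.

\medskip
\noindent\emph{Let all $\theta_j=0$. For every $\psi\in Z_m$ there is a unique $\Phi\psi\in V^{\otimes(N-1)}$ with $f'_{\Phi\psi}=f_\psi$. The map $\Phi$ is injective and}
\begin{equation}\label{int}
\Phi\,t(u)=t'(u)\,\Phi .
\end{equation}

Uniqueness and injectivity follow from (b), and \eqref{int} follows from \eqref{act} and \eqref{a}. It remains to prove that $\Phi\psi$ exists.

Take generic small $\theta_1,\dots,\theta_N$, and give the second chain the inhomogeneities $\theta_1,\dots,\theta_{N-1}$. Let $\mathcal W'_\theta$ be the space of all its polynomials $f'$ in $m$ variables. Let $\mathcal K_\theta$ be the space of symmetric polynomials in $y_1,\dots,y_m$, of degree at most $N-2$ in each variable, which vanish on the strings \eqref{wheel} with $j\leq N-1$. By (c), $\mathcal W'_\theta\subset\mathcal K_\theta$.

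To show that these spaces are equal we use interpolation at strings, a device known from \cite{FO,TV}. Let $y_{j,k}$, with $1\leq j\leq n$ and $k\geq1$, be numbers such that $y_{j,k}\neq y_{j',k'}$ for $j\neq j'$. With non-negative integers $m_1+\dots+m_n=m$ associate the point
\begin{equation}\label{pts}
(y_{1,1},\dots,y_{1,m_1},\;\dots,\;y_{n,1},\dots,y_{n,m_n}).
\end{equation}
A symmetric polynomial $f$ of degree at most $n-1$ in each variable which vanishes at all these points is zero. This is clear for $m=0$. For $m>0$ the polynomial $f(y_{j,1},\cdot)$ satisfies the same hypothesis with $m-1$ variables and with $y_{j,1}$ removed from the array, so it is zero by induction. Thus $f$ has $n$ distinct zeros in its first variable, and $f=0$.

Apply this with $n=N-1$ and $y_{j,k}=\cos2(\theta_j+(S+1-k)\gamma)$. An element of $\mathcal K_\theta$ vanishes at \eqref{pts} whenever some $m_j$ exceeds $2S$. Hence $\dim\mathcal K_\theta$ is at most the number of solutions of $m_1+\dots+m_{N-1}=m$ with $0\leq m_j\leq2S$. This number is $\dim\cH'_m$. By (b) and continuity, $\dim\mathcal W'_\theta=\dim\cH'_m$ for all small $\theta$. Therefore $\mathcal W'_\theta=\mathcal K_\theta$.

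Next consider the first chain as $e^{iu}\to\infty$. The leading term of $C(u)$ comes from the entry $e^{i(u-\gamma)}$ of $K_-$, with one off-diagonal element in the right half of \eqref{mon}. Consequently the coefficient of $y^{N-1}$ in $c(u)$ is proportional to
\[
e^{-i\gamma S^z}\,G\,E\,G^{-1},\qquad G=\exp\Big(-i\sum_j\theta_jS^z_j\Big),
\]
with $E$ given by \eqref{E}. So for $\psi\in Z_m$ the polynomial $f_{G\psi}$ has degree at most $N-2$ in $y_m$, and by symmetry in each variable. By (c) it lies in $\mathcal K_\theta=\mathcal W'_\theta$.

Finally let $\theta\to0$. The space $\mathcal W'_\theta$ is the image of an injective map depending continuously on $\theta$. Hence $f_\psi\in\mathcal W'_0$, which proves the existence of $\Phi\psi$.

\section{Spectrum of the open XXZ chain}

From now on $\theta_j=0$. Using the standard Hermitian product $(\cdot,\cdot)$ of the second chain, define a positive definite product on $Z_m$ by
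\begin{equation}\label{met}
\langle\psi,\tilde\psi\rangle=(\Phi\psi,\Phi\tilde\psi).
\end{equation}
By \eqref{int} the commuting operators $t(u)$, $u\in\mathbb{R}$, are self-adjoint for this product. So $Z_m$ has an orthogonal basis of their common eigenvectors, and the eigenvalues $\Lambda(u)$ are real for real $u$.

\medskip
Let first $\gamma/\pi$ be irrational. Then $\cH$ is the direct sum of the multiplets generated by these basis vectors. We show that different multiplets have different eigenvalues $\Lambda(u)$. Each multiplet meets $\cH_m$ with $m=\lfloor NS\rfloor$ in a line. It is therefore enough to prove that an eigenvector $\psi\in\cH_m$ is determined by $\Lambda$ up to a factor. For this we use the linear system for scalar products of \cite{Gal,BS}.

For an eigenvector the left side of \eqref{act} is $\Lambda(v_0)f_\psi(\bar v_0)$. Since $Q_0(v_k)=0$ for $k\neq0$, equation \eqref{act} becomes
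\begin{equation}\label{lin}
\sum_{k=0}^m\big(\cD Q-\Lambda Q\big)(v_k)\,\frac{f_\psi(\bar v_k)}{\rho(v_k)\,Q_k(v_k)}=0
\end{equation}
with $Q=Q_0$. By symmetry it also holds for $Q_1,\dots,Q_m$, and hence for all $Q$ of degree at most $m$.

From \eqref{DD} and \eqref{a} we have
\[
\cD\,y^r=2(-2)^{-N}\cos\big((2NS+1-2r)\gamma\big)\,y^{N+r}+\text{lower terms}.
\]
These cosines are distinct for $0\leq r\leq m$. So all non-zero solutions of $\cD Q=\Lambda Q$ of degree at most $m$ have the same degree, and the solutions form a space of dimension at most one. The functions $\cD Q-\Lambda Q$ thus span a space of dimension at least $m$. For generic $v_0,\dots,v_m$ the system \eqref{lin} then has rank at least $m$, and it determines the $m+1$ numbers $f_\psi(\bar v_k)$ up to a common factor.

If $\tilde\psi$ is another eigenvector with the same $\Lambda$, the ratio $f_{\tilde\psi}/f_\psi$ is therefore unchanged when one of its arguments is replaced. So the ratio is constant, and by (b) the vectors $\tilde\psi$ and $\psi$ are proportional.

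Since $H$ commutes with $t(u)$ and with the symmetry algebra, it acts on each multiplet as a scalar. To see that this scalar is real, let $\Theta$ be complex conjugation followed by $|k\rangle\mapsto|2S-k\rangle$ on every site. It sends $S^z$ to $-S^z$ and interchanges $E$ and $F$ up to a sign. Hence it commutes with the projectors $\Pi_j$ and, by \eqref{hS}, with $H$.

For real $u$, conjugation by $\Theta$ acts on $L(u)$ as conjugation by the Pauli matrix $\sigma^x$ in the auxiliary space if the $s_k$ are real, and by $\sigma^y$ if they are imaginary. For the chain \eqref{ch1} one has
\[
\overline{K_\mp(u)}=e^{\pm i\gamma}\sigma^xK_\mp(u)\sigma^x=e^{\pm i\gamma}\sigma^yK_\mp(u)\sigma^y .
\]
Hence $\Theta$ commutes with $t(u)$. As $\Lambda(u)$ is real, $\Theta$ preserves each eigenspace of the transfer matrix, that is, each multiplet. A scalar which commutes with an invertible antilinear map is real. So $H$ is diagonal with real entries in the orthogonal basis of $Z_m$ chosen above, and
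\begin{equation}\label{sa}
\langle H\psi,\tilde\psi\rangle=\langle\psi,H\tilde\psi\rangle,\qquad\psi,\tilde\psi\in Z_m .
\end{equation}

\medskip
Let now $\gamma/\pi$ be rational. Condition \eqref{adm} is open, so we may approach $\gamma$ through irrational multiples of $\pi$. The eigenvalues of $H$ are continuous, and hence remain real. By (T1) the space $Z_m$ depends continuously on $\gamma$. By (b) the same is true of $\Phi$. Therefore \eqref{sa} holds in the limit, where \eqref{met} is still positive definite, and $H$ is diagonalizable on $Z_m$.

Let $\mathcal N$ be the nilpotent part of $H$ on $\cH$. It is a polynomial in $H$, so it commutes with the symmetry algebra. It vanishes on every $Z_m$, and hence on the submodule $\mathcal M$ generated by all highest weight vectors. By (T2) the module $\cH/\mathcal M$ is generated by highest weight vectors. The same is then true of its homomorphic image $\mathcal N\cH$. Thus $\mathcal N\cH\subset\mathcal M$ and $\mathcal N^2=0$.

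We have obtained the main result.

\medskip
\noindent\emph{Under condition \eqref{adm}, for every $N$ the Hamiltonian with the density \eqref{hS} has real spectrum and is self-adjoint on each $Z_m$ with respect to \eqref{met}. If $q$ is not a root of unity, $H$ is diagonalizable and the eigenspaces of the transfer matrix are exactly the irreducible multiplets. If $q$ is a root of unity, the Jordan cells of $H$ have size at most two.}

\medskip
For $S=1/2$ the reality and the existence of a metric are the theorem of \cite{MRRS} for $|q|=1$. For $S=1$, adding the real symmetric cases $q>0$ and $q=-1$, we obtain (II), (III) and the sufficiency in (I).

As an example consider $S=1$ and $m=1$. On $\cH_1$ the Hamiltonian is a tridiagonal matrix with off-diagonal entries $-1$, so its eigenspaces are one-dimensional. Its eigenvalues are $0$ and $x-2\cos(\pi k/N)$, $k=1,\dots,N-1$. Hence the spectrum can be real only for real $x$. At $x=2\cos(\pi k/N)$ the eigenvalue $0$ is double and forms a Jordan cell, so the bound in (III) is attained. The cell at $x=2\cos(\pi/N)$ also shows that an interval around $q=1$ on which $H$ has a positive metric on the whole of $\cH$ must shrink as $N$ grows.

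\section{Two-magnon states and Izergin-Korepin chain}

Put $\mathcal E=(x+1)P_1$ and $\mathcal X=xP_3+\mathcal E$. Both densities \eqref{dens} are multiples of $h=\mathcal X+\beta\mathcal E$:
\[
h_{XXZ}=h\quad\text{for }\beta=1,\qquad h_{IK}=(x-1)h\quad\text{for }\beta=\frac1{1-x}.
\]
We use the planar description of this BMW representation \cite{FK}. In it $\mathcal E$ is the cup-cap diagram and $\mathcal X$ is the four-valent vertex. An inner edge equals its contraction minus its deletion, a loop gives the factor $x+1$, two-valent vertices are erased, and a graph with a one-valent inner vertex is zero.

For generic $q$ the module $U_{N-2}$ consists of graphs joining $N$ sites to $N-2$ outgoing lines, modulo those which factor through fewer lines. It has a basis $|i,j\rangle$, $1\leq i\leq j\leq N-1$:
\begin{itemize}
\item for $j>i+1$ the sites $i,i+1$ merge into one line, and so do the sites $j,j+1$;
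\item in $|i,i+1\rangle$ the sites $i,i+1,i+2$ merge into one line at a four-valent vertex;
\item in $|i,i\rangle$ the sites $i,i+1$ are joined by a cup.
\end{itemize}
With $h_i=h_{i,i+1}$ and $d=1+\beta(x+1)$, the rules above give
\begin{align*}
h_i|i,i\rangle&=(x+d)|i,i\rangle,\\
h_{i+1}|i,i\rangle&=|i,i+1\rangle+\beta|i+1,i+1\rangle,\\
h_{i-1}|i,i\rangle&=|i-1,i\rangle+\beta|i-1,i-1\rangle,\\
h_k|i,i+1\rangle&=x|i,i+1\rangle+d\,|k,k\rangle\qquad(k=i,\,i+1),\\
h_i|i-1,i+1\rangle&=-|i-1,i\rangle-|i,i+1\rangle+(1-\beta)|i,i\rangle .
\end{align*}
In the remaining cases $h_k$ multiplies the vector by $x$ if $k$ is one of its labels, replaces a label $k\pm1$ by $k$ with the factor $-1$, and otherwise gives zero. By continuity, the eigenvalues of this matrix of $\sum_kh_k$ are eigenvalues on $\cH$ for every $q$. For $\beta=1$ and $x>-2$, rescaling the vectors $|i,i\rangle$ by $\sqrt{x+2}$ makes the matrix real symmetric, in agreement with Section 5.

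The vector $\sum_{i<j}\psi(i,j)|i,j\rangle-\sum_i\psi(i,i)|i,i\rangle$ has the eigenvalue $\epsilon$ if $\psi(0,j)=\psi(i,N)=0$ and
\begin{gather}
(2x-\epsilon)\psi(i,j)=\psi(i-1,j)+\psi(i+1,j)+\psi(i,j-1)+\psi(i,j+1),\quad i<j,\label{free}\\
\begin{split}
&(\epsilon-x-d)\psi(i,i)-\beta\big(\psi(i-1,i-1)+\psi(i+1,i+1)\big)\\
&\qquad+d\big(\psi(i-1,i)+\psi(i,i+1)\big)+(1-\beta)\psi(i-1,i+1)=0 .
\end{split}\label{meet}
\end{gather}
The plane wave $z^iw^j$ solves \eqref{free} with $\epsilon=2x-z-z^{-1}-w-w^{-1}$. In \eqref{meet} it gives $(zw)^ig(z,w)$, where
\[
g(z,w)=\epsilon-x-d-\beta\Big(zw+\frac1{zw}\Big)+d\Big(\frac1z+w\Big)+(1-\beta)\frac wz .
\]
Note that $g(z,w)=g(w^{-1},z^{-1})$.

Let $\psi(i,j)$ be the antisymmetrization of
\begin{equation}\label{wave}
g(w,z)\,g(w,z^{-1})\,z^iw^j
\end{equation}
over the group of order 8 generated by $z\leftrightarrow w$ and $z\to z^{-1}$. The coefficient in \eqref{wave} is invariant under $z\to z^{-1}$, so $\psi(0,j)=0$. Its product with $g(z,w)$ is invariant under $z\leftrightarrow w$, so \eqref{meet} holds. The condition $\psi(i,N)=0$ is satisfied if
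\[
w^{2N}g(w,z)\,g(w,z^{-1})=g(w^{-1},z)\,g(w^{-1},z^{-1})
\]
holds together with the same equation with $z$ and $w$ interchanged. Put $z=\zeta/r$, $w=\zeta r$ and $\varphi(\zeta,r)=g(z,w)$. These two equations are the product and the ratio of
\begin{equation}\label{BE}
\varphi(\zeta,r)=r^{2N}\varphi(\zeta,r^{-1}),\qquad\varphi(r,\zeta)=\zeta^{2N}\varphi(r,\zeta^{-1}).
\end{equation}
With $b=\zeta+\zeta^{-1}$ we have $\epsilon=2x-b(r+r^{-1})$ and
\begin{equation}\label{phi}
\varphi_{XXZ}=b\Big((x+1)r-b-\frac1r\Big),\qquad
\varphi_{IK}=\frac{b-xr}{1-x}\Big(r-b+\frac{x-1}r\Big).
\end{equation}

Assume $x<-2$ for the XXZ chain and $1<x<2$ for the Izergin-Korepin chain. In both cases $\varphi$ contains a factor $r^2-\lambda br+\nu$ with $0<\nu<1$, namely
\[
\lambda=-\nu=\frac1{x+1}\quad\text{(XXZ)},\qquad\lambda=1,\ \ \nu=x-1\quad\text{(IK)}.
\]
Choose $\zeta_0$ on the unit circle such that $b_0=\zeta_0+\zeta_0^{-1}$ is small and non-zero. Then this factor has a simple non-real zero $r_0$ with $|r_0|^2=\nu$. The number $R=r_0+r_0^{-1}$ is not real, and hence neither is $\epsilon_0=2x-b_0R$.

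The other zeros of $\varphi(\zeta_0,\cdot)$ are $\bar r_0$ and, in the second case, the real number $b_0/x$. Thus $\varphi(\zeta_0,r_0^{-1})\neq0$. Also $\varphi(r_0,\zeta_0^{\pm1})\neq0$. Indeed, by \eqref{phi} its vanishing would require $\mathrm{Re}\,R=xb_0/2$. But $\mathrm{Re}\,R=\lambda(1+\nu^{-1})b_0/2$, and $\lambda(1+\nu^{-1})$ equals $-x/(x+1)$ or $x/(x-1)$, which differs from $x$ in the respective range.

Since $|r_0|<1$, for large $N$ the first equation in \eqref{BE} has a holomorphic solution $r=r_N(\zeta)$ on a fixed small disc around $\zeta_0$. As $N\to\infty$ it converges uniformly to the zero of $\varphi(\zeta,\cdot)$ passing through $r_0$. The functions
\[
\ell_N(\zeta)=\log\frac{\varphi(r_N(\zeta),\zeta)}{\varphi(r_N(\zeta),\zeta^{-1})}
\]
are then holomorphic and uniformly bounded on this disc. Let $\omega_N$ be a $2N$-th root of unity nearest to $\zeta_0$. For large $N$ the map $\zeta\mapsto\omega_N\exp(\ell_N(\zeta)/2N)$ is a contraction of a smaller disc. Its fixed point solves the second equation in \eqref{BE} and tends to $\zeta_0$.

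For these solutions the four numbers $z^{\pm1},w^{\pm1}$ are distinct. So the eight plane waves are linearly independent on the square $1\leq i\leq4$, $5\leq j\leq8$. The coefficient in \eqref{wave} equals $\varphi(\zeta,r^{-1})\varphi(r,\zeta^{-1})$ and is non-zero for large $N$. We thus have a non-zero eigenvector, and its eigenvalue tends to the non-real number $\epsilon_0$. This proves (IV) and the necessity in (I).

\section{Conclusions}

The two spin systems of \cite{KMN} share the decomposition \eqref{dec}, but behave differently for $|q|=1$. The XXZ chain of spin 1 has real energies at every length. Away from roots of unity its integrals of motion split the space of states exactly into the multiplets of $\cU_q(o(3))$, and at roots of unity its Jordan cells have size at most two. The Izergin-Korepin chain has two-magnon states with complex energy on the arc $1<q+q^{-1}<2$.

Several questions remain. We have not decided whether the Izergin-Korepin spectrum is real on the rest of the circle, or whether condition \eqref{adm} is necessary for $S>1$. The number of Jordan cells at roots of unity has not been determined. Finally, statement (II) concerns the transfer matrix, and it does not exclude that two multiplets have the same energy.

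\end{document}
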